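\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Witt groups of constructible sheaves\\ and half-open intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cat}[1]{\mathbb{#1}}
\newcommand{\ob}[1]{\mathcal{#1}}
\newcommand{\der}[1]{\mathbb{D}(#1)}
\newcommand{\constr}[1]{\mathbb{D}^c(#1)}
\newcommand{\mor}[2]{\mathrm{Hom}(#1,#2)}
\newcommand{\rdf}[1]{\mathbf{R}{#1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Woolf's theorem that the Witt groups of constructible complexes of sheaves are a generalised homology theory on compact polyhedra, and can be computed from any one triangulation. The new step is the proof of the homotopy axiom. The two copies of a form at the ends of a cylinder become isometric once we kill two complexes carried by half-open cylinders. These complexes generate a category in which every non-degenerate form is hyperbolic, so killing them does not change the Witt groups. No bordism is constructed, and no boundary form or sign is computed.

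MSC: 19G12, 32S60, 55N20, 57Q05.

Keywords: Witt groups, constructible sheaves, Verdier duality, generalised homology.
\end{abstract}

\section{Introduction}

This paper concerns the constructible Witt groups $W^c_*(X)$ of a compact polyhedron $X$. These are Balmer's Witt groups of the constructible derived category of sheaves of $R$-modules on $X$, with its Poincar\'e--Verdier duality. Throughout, $R$ is a commutative Noetherian ring of finite global dimension in which $2$ is invertible; this covers all the rings allowed in \cite[\S3]{woolf}.

The main theorem of Woolf's paper \cite[\S3.6]{woolf} says that these groups are a generalised homology theory for compact polyhedra and continuous maps. It comes with a combinatorial counterpart: the groups $W^c_*(K)$ defined by a fixed triangulation $K$ are a homology theory for simplicial maps, and agree with $W^c_*(|K|)$. We prove all of these statements, without using any result of \cite{woolf}. The comparisons with Ranicki's L-groups and with Witt bordism in \cite[\S\S4--5]{woolf} are applications of this theorem, and we do not revisit them.

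\subsection*{Witt groups and the homotopy axiom}

Two of the three axioms of a homology theory come cheaply. Exactness is an instance of Balmer's localisation theorem, and excision already holds at the level of categories. The substance lies in the homotopy axiom: a non-degenerate form $\alpha$ on a complex $\ob{E}$ over $X$ has copies $\alpha_0$ and $\alpha_1$ at the two ends of $X\times[0,1]$, and one must show that they are Witt equivalent.

The established method is to make the cylinder into a bordism. One equips $\ob{E}\boxtimes R_{(0,1)}$ with a degenerate form of adjacent dimension, checks its symmetry, and identifies its boundary with $\alpha_0\oplus(-\alpha_1)$. The last step is delicate, because cones in a triangulated category are not functorial and it is the form on the cone, not only the object, which has to be identified.

We look instead at the two \emph{half-open} cylinders. The complexes
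$$
\ob{E}\boxtimes R_{(0,1]}\qquad\textrm{and}\qquad \ob{E}\boxtimes R_{[0,1)}
$$
are dual to one another up to a shift. A half-open interval has no compactly supported cohomology, so neither complex carries a non-zero form. It follows that the category they generate has no Witt groups, and we may pass to the quotient by it. There $\alpha_0$ and $\alpha_1$ are isometric. Thus the localisation theorem, which is needed for exactness in any case, also yields the homotopy axiom.

\subsection*{Survey of results}

In \S\ref{algebra} we recall what we need about Witt groups and prove one algebraic lemma, Lemma \ref{killing}. In \S\ref{sheaves} we apply it to the cylinder (Proposition \ref{homotopy}). These two statements are the whole of the new argument. The theorem for polyhedra (Theorem \ref{main}) follows by piecewise linear (PL) approximation. The theorem for a fixed triangulation (Theorem \ref{simplicial}) follows on applying the same proposition to the contraction of a simplex. Besides Balmer's general theory, we use only standard facts about derived categories, sheaves and PL maps, which are stated where they are needed.

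\subsection*{Connections with other work}

Our treatment of pushforwards, exactness and excision is essentially Woolf's, and is included to make the proof complete. What we dispense with is the theory of symmetric natural transformations and their boundaries \cite[\S2.3]{woolf}, pushforward of forms along non-proper maps \cite[\S3.2]{woolf}, the identification of the boundary form \cite[\S3.3]{woolf}, and stratified homotopies \cite[\S\S3.5--3.6]{woolf}.

Ranicki \cite{ranicki} describes L-homology by chain complexes over a simplicial complex. Lurie \cite[Lectures 18--20]{lurie} proves a version of the theorem for constructible sheaves with values in a stable $\infty$-category with a quadratic functor. That setting is more general, and does not need $2$ to be invertible. It requires the $\infty$-categorical theory of Poincar\'e objects, and the cylinder is again used as a bordism. Our argument takes place in the ordinary derived category, and the only computation it makes with forms on the cylinder is to check, by adjunction, that two morphisms are equal.

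Both halves of the argument have antecedents. The closest is the result of Calm\`es et al.\ \cite[Proposition 3.1.7 and Lemma 3.5.4]{nine} that a group-like additive invariant of Poincar\'e $\infty$-categories is bordism invariant exactly when it vanishes on hyperbolic categories. Lemma \ref{killing} is an elementary triangulated relative of this principle, in a form which can be applied without first producing a bordism. The splitting of sheaves on a cylinder into two orthogonal parts, one for each direction of the interval, is familiar from Tamarkin's category and from enhanced sheaves \cite{gs,dk}. We use no results from these papers.

\section{Balmer's Witt groups}
\label{algebra}

\subsection{Definitions}

By a \emph{category with duality} we mean an essentially small $\zz[\frac12]$-linear triangulated category $\cat{B}$, with shift $\Sigma$, together with a duality $D$ and biduality isomorphism $\Phi:\id\to D^2$ in the sense of \cite{twg1}. We assume the enriched octahedral axiom, which holds in derived categories and is inherited by their triangulated subcategories and quotients.

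A \emph{form} of dimension $r$ on $\ob{A}$ is a morphism $\alpha:\ob{A}\to\Sigma^rD\ob{A}$ which is symmetric for the $r^{th}$ shifted duality. It is \emph{non-degenerate} if it is an isomorphism. Its \emph{restriction} along $u:\ob{A}'\to\ob{A}$ is the form
$$
\alpha[u]=\Sigma^rDu\circ\alpha\circ u .
$$
Clearly $\alpha[u][v]=\alpha[u\circ v]$. When $u$ is an isomorphism $\alpha$ and $\alpha[u]$ are \emph{isometric}.

The Witt group $W^r(\cat{B})$ is the monoid of isometry classes of non-degenerate forms of dimension $r$, modulo those which admit a Lagrangian \cite{twg1}. The only forms of the latter kind which we shall meet are the \emph{hyperbolic} ones, that is the standard forms on objects $\ob{A}\oplus\Sigma^rD\ob{A}$ which vanish on each summand and pair the two summands by the identity.

\subsection{Functors and long exact sequences}

A triangulated functor $T$ between categories with duality is \emph{duality-preserving} if it is given with an isomorphism $\eta:TD\to DT$, compatible with shifts, such that $\eta D\circ T\Phi=D\eta\circ\Phi T$. It takes a form $\alpha$ to the form $T_*\alpha=\Sigma^r\eta\circ T\alpha$, and by naturality of $\eta$
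\begin{equation}
\label{restriction}
T_*(\alpha[u])=(T_*\alpha)[Tu].
\end{equation}
Such a functor induces maps of Witt groups, which are isomorphisms if it is an equivalence \cite[\S4]{bw}.

\begin{theorem}[{Balmer \cite[\S6]{twg1}; see also \cite[Theorem 2.1]{bw}}]
\label{localisation}
Let $\cat{B}$ be a category with duality and $\cat{A}$ a thick subcategory preserved by $D$. Then $\cat{A}$ and $\cat{B}/\cat{A}$ are categories with duality, and there is a long exact sequence
$$
\cdots\to W^r(\cat{A})\to W^r(\cat{B})\to W^r(\cat{B}/\cat{A})\to W^{r+1}(\cat{A})\to\cdots
$$
\end{theorem}

The connecting map is defined by lifting a Witt class to a possibly degenerate form in $\cat{B}$ and taking its cone. Hence the sequence is natural for duality-preserving functors which respect the subcategories.

\subsection{Isotropic objects}

\begin{definition}
An object $\ob{P}$ is \emph{isotropic} if $\mor{\ob{P}}{\Sigma^mD\ob{P}}=0$ for all $m\in\zz$.
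\end{definition}

\begin{lemma}
\label{killing}
Let $\cat{B}$ be a category with duality in which idempotents split. Suppose that both $\ob{P}$ and $D\ob{P}$ are isotropic, and let $\cat{N}$ be the thick subcategory which they generate. Then $W^*(\cat{B})\to W^*(\cat{B}/\cat{N})$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\cat{N}_0$ and $\cat{N}_1$ be the thick subcategories generated by $\ob{P}$ and by $D\ob{P}$ respectively. Duality exchanges them, and by hypothesis there are no non-zero morphisms between them in either direction. So every morphism between objects of the form $\ob{A}_0\oplus\ob{A}_1$, with $\ob{A}_k\in\cat{N}_k$, is diagonal. Therefore these objects are closed under shifts and cones and, since idempotents split, under summands. Thus they make up $\cat{N}$.

A form on $\ob{A}_0\oplus\ob{A}_1$ vanishes on each summand, because $\Sigma^rD\ob{A}_k\in\cat{N}_{1-k}$. If it is non-degenerate then its component $\ob{A}_1\to\Sigma^rD\ob{A}_0$ is an isomorphism, which identifies it with the hyperbolic form on $\ob{A}_0\oplus\Sigma^rD\ob{A}_0$. Hence $W^*(\cat{N})=0$, and Theorem \ref{localisation} gives the result.
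\end{proof}

\section{Witt groups of sheaves on a polyhedron}
\label{sheaves}

In this section spaces are compact polyhedra and, until Remark \ref{infinite}, simplicial complexes are finite. In particular every continuous map is proper.

\subsection{Constructible complexes of sheaves}
\label{constructible}

Let $\der{X}$ be the bounded derived category of sheaves of $R$-modules on $X$. Idempotents split in it \cite[Theorem 2.8]{bs}, and hence in each of its thick subcategories. We write $\otimes$ and $\boxtimes$ for the derived internal and external tensor products, $\omega_X$ for the dualising complex and $D=\mathbf{RHom}(-,\omega_X)$. If $Z\subset X$ is locally closed then $M_Z$ denotes the constant sheaf on $Z$ with stalk $M$, extended by zero.

For a triangulation $K$ of $X$, let $\constr{K}\subset\der{X}$ be the thick subcategory of complexes whose cohomology sheaves are constant, with finitely generated stalks, on each open simplex. Let $\constr{X}$ be the directed union of the $\constr{K}$ over all PL triangulations. The functor $D$ preserves $\constr{K}$, and $\id\to D^2$ is an isomorphism there \cite[V, \S8]{borel}. So these are categories with duality, and the \emph{constructible Witt groups} are
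$$
W^c_n(K)=W^{-n}(\constr{K}),\qquad W^c_n(X)=W^{-n}(\constr{X}).
$$

As a triangulated category $\constr{K}$ is generated by the sheaves $M_\sigma$, where $M$ is finitely generated and $\sigma$ is a \emph{closed} simplex. Indeed, truncation and the filtration by skeleta show that the $M_{\sigma-\partial\sigma}$ generate. The claim follows by induction on dimension from the sequences $0\to M_{\sigma-\partial\sigma}\to M_\sigma\to M_{\partial\sigma}\to0$.

\subsection{Functoriality}

Let $f:X\to Y$ be continuous. By proper base change the stalk of $\rdf{f_*}\ob{E}$ at $y$ is the cohomology of $\ob{E}$ on the fibre $f^{-1}(y)$. In particular, if $Z\subset X$ is closed and the non-empty fibres of $f|_Z$ are contractible, then the natural map
\begin{equation}
\label{begle}
M_{f(Z)}\longrightarrow\rdf{f_*}M_Z
\end{equation}
is an isomorphism. Taking $Z$ to be a simplex, we see that pushforward along a simplicial map takes generators to generators, and so preserves constructibility. Pullback along a simplicial map clearly preserves it too. After subdividing, it follows that a PL map induces functors $\rdf{f_*}:\constr{X}\to\constr{Y}$ and $f^*:\constr{Y}\to\constr{X}$.

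For any continuous $f$ and any $\ob{E}\in\der{X}$, Verdier duality \cite[Proposition 3.1.10]{ks} says that the pairing
$$
\rdf{f_*}D\ob{E}\otimes\rdf{f_*}\ob{E}\to\rdf{f_*}(D\ob{E}\otimes\ob{E})\to\rdf{f_*}\omega_X\to\omega_Y
$$
given by cup product, evaluation and trace induces an isomorphism $\eta:\rdf{f_*}D\to D\rdf{f_*}$. This is compatible with $\Phi$ because the cup product is symmetric. It is compatible with composition of maps because the cup product and trace are. (The diagrams, including those for shifts, are written out for general closed monoidal categories in \cite{ch}.) Thus $\rdf{f_*}$ is duality-preserving. We write $f_*\alpha$ for the image of a form $\alpha$, so that $(g\circ f)_*\alpha=g_*f_*\alpha$ under the usual identification of the underlying complexes.

\subsection{Homotopy invariance}

Let $I=[0,1]$. Write $p:X\times I\to X$ for the projection and $\imath_0,\imath_1:X\to X\times I$ for the inclusions of the ends.

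\begin{proposition}
\label{homotopy}
Let $h:X\times I\to Y$ be a continuous homotopy from $f$ to $g$, and let $\alpha$ be a non-degenerate form of dimension $r$ on $\ob{E}\in\constr{X}$. Suppose $L$ is a triangulation of $Y$ such that $\rdf{f_*}\ob{E}$, $\rdf{g_*}\ob{E}$ and $\rdf{h_*}p^*\ob{E}$ lie in $\constr{L}$. Then $f_*\alpha$ and $g_*\alpha$ have the same class in $W^r(\constr{L})$.
\end{proposition}

\begin{proof}
Let $\cat{B}\subset\constr{X\times I}$ consist of the complexes which $\rdf{h_*}$ takes into $\constr{L}$. This is a thick subcategory, preserved by $D$, which contains $p^*\ob{E}$ and $\ob{E}_k=\rdf{\imath_{k*}}\ob{E}$ for $k=0,1$. It suffices to show that the forms $\alpha_k=\imath_{k*}\alpha$ on the $\ob{E}_k$ have the same class in $W^r(\cat{B})$.

Let $J_k$ be the half-open interval $I-\{k\}$ and put $\ob{P}_k=\ob{E}\boxtimes R_{J_k}$. Restriction to the ends gives exact triangles
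$$
\ob{P}_k\longrightarrow p^*\ob{E}\stackrel{\rho_k}{\longrightarrow}\ob{E}_k\longrightarrow\Sigma\ob{P}_k ,
$$
so $\ob{P}_k\in\cat{B}$. We make three observations.

\begin{enumerate}
\item \emph{Each $\ob{P}_k$ is isotropic.} We have $\ob{P}_k\otimes\ob{P}_k\cong(\ob{E}\otimes\ob{E})\boxtimes R_{J_k}$. A half-open interval has no compactly supported cohomology with any constant coefficients, so $\rdf{p_*}(\ob{P}_k\otimes\ob{P}_k)=0$ by proper base change. Since $\omega_{X\times I}=p^!\omega_X$, adjunction gives
$$
\mor{\ob{P}_k}{\Sigma^mD\ob{P}_k}\cong\mor{\rdf{p_*}(\ob{P}_k\otimes\ob{P}_k)}{\Sigma^m\omega_X}=0 .
$$

\item \emph{$D\ob{P}_0$ is a shift of $\ob{P}_1$.} If $\jmath:J_0\to I$ is the open inclusion then
$$
DR_{J_0}\cong\rdf{\jmath_*}\omega_{J_0}\cong\Sigma\rdf{\jmath_*}R_{(0,1)}\cong\Sigma R_{J_1}.
$$
Duality commutes with external products of constructible complexes \cite[Proposition 3.4.4]{ks}, and $D\ob{E}\cong\Sigma^{-r}\ob{E}$. Hence $D\ob{P}_0\cong\Sigma^{1-r}\ob{P}_1$. Only the existence of an isomorphism matters here.

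\item \emph{The forms $\alpha_0[\rho_0]$ and $\alpha_1[\rho_1]$ on $p^*\ob{E}$ are equal.} The unit $\epsilon:\ob{E}\to\rdf{p_*}p^*\ob{E}$ is an isomorphism, again by proper base change. A form $\gamma$ on $p^*\ob{E}$ is determined by its adjoint $\rdf{p_*}(\gamma)\circ\epsilon$. As $D\epsilon$ and $\eta$ are invertible, it is therefore determined by
$$
(p_*\gamma)[\epsilon]=\Sigma^r(D\epsilon\circ\eta)\circ\rdf{p_*}(\gamma)\circ\epsilon .
$$
Now $p\circ\imath_k=\id$, so $p_*\alpha_k=\alpha$ and $\rdf{p_*}(\rho_k)\circ\epsilon=\id$. By (\ref{restriction}), for $\gamma=\alpha_k[\rho_k]$ we obtain
$$
(p_*\gamma)[\epsilon]=(p_*\alpha_k)[\rdf{p_*}(\rho_k)\circ\epsilon]=\alpha ,
$$
which does not depend on $k$.
\end{enumerate}

Let $\cat{N}\subset\cat{B}$ be the thick subcategory generated by $\ob{P}_0$ and $\ob{P}_1$. By the first two observations and Lemma \ref{killing}, the map $W^r(\cat{B})\to W^r(\cat{B}/\cat{N})$ is an isomorphism. Both $\rho_0$ and $\rho_1$ are invertible in $\cat{B}/\cat{N}$, so by the third observation $\alpha_0$ and $\alpha_1$ are isometric there.
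\end{proof}

\subsection{Relative Witt groups and excision}

Let $A\subset X$ be a compact subpolyhedron. Extension by zero identifies $\constr{A}$ with the subcategory of complexes in $\constr{X}$ whose cohomology vanishes off $A$. This is thick and preserved by duality, and we set
$$
W^c_n(X,A)=W^{-n}\big(\constr{X}/\constr{A}\big).
$$
These groups are functorial for PL maps of pairs, and Theorem \ref{localisation} gives a natural long exact sequence
\begin{equation}
\label{les}
\cdots\to W^c_n(A)\to W^c_n(X)\to W^c_n(X,A)\to W^c_{n-1}(A)\to\cdots
\end{equation}
In the same way a subcomplex $L\subset K$ has relative groups $W^c_n(K,L)$ and a long exact sequence, natural for simplicial maps.

\begin{lemma}
\label{excision}
If $X$ is the union of compact subpolyhedra $A$ and $B$ then inclusion induces an isomorphism $W^c_*(B,A\cap B)\to W^c_*(X,A)$. The same holds for a simplicial complex which is the union of two subcomplexes.
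\end{lemma}

\begin{proof}
Let $\jmath:B\to X$ be the inclusion. Then $\rdf{\jmath_*}$ and $\jmath^*$ descend to functors between $\constr{B}/\constr{A\cap B}$ and $\constr{X}/\constr{A}$. The counit $\jmath^*\rdf{\jmath_*}\to\id$ is an isomorphism. The cone on the unit $\ob{E}\to\rdf{\jmath_*}\jmath^*\ob{E}$ vanishes on $B$, and so lies in $\constr{A}$. Hence $\rdf{\jmath_*}$ induces a duality-preserving equivalence of the quotients. The simplicial case is identical.
\end{proof}

Taking $B=X-U$, where $U\subset A$ is open in $X$ with polyhedral complement, gives the usual form of the excision axiom.

\subsection{The homology theory}

\begin{theorem}[Woolf]
\label{main}
The constructible Witt groups are a generalised homology theory on pairs of compact polyhedra and continuous maps. That is, the $W^c_n(-,-)$ extend to homotopy invariant functors on this category, the exact sequence (\ref{les}) is natural, and excision holds.
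\end{theorem}

\begin{proof}
Suppose first that $h$ is a PL homotopy. For any $\ob{E}\in\constr{X}$ the three complexes in Proposition \ref{homotopy} lie in $\constr{Y}$, and hence in $\constr{L}$ for some $L$. So PL homotopic maps induce the same map of absolute groups.

The projection $p$ is a PL homotopy equivalence, so it induces isomorphisms of absolute groups. By (\ref{les}) and the five lemma
$$
p_*:W^c_*(X\times I,A\times I)\to W^c_*(X,A)
$$
is an isomorphism too. Both $\imath_{0*}$ and $\imath_{1*}$ are right inverse to it, so they are equal. Thus PL homotopic maps of pairs induce the same map of relative groups.

Finally, a continuous map of compact polyhedra which is PL on a subpolyhedron is homotopic, relative to that subpolyhedron, to a PL map \cite{zeeman}. Apply this first on $A$ and then, after extending the homotopy, on $X$. This shows that each continuous map of pairs is homotopic to a PL one. The same argument on the cylinder, relative to its ends, shows that homotopic PL maps of pairs are PL homotopic. So we may define $f_*$, for continuous $f$, using any PL map of pairs homotopic to it. The result is functorial and homotopy invariant, and commutes with the maps in (\ref{les}). Excision is Lemma \ref{excision}.
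\end{proof}

\begin{theorem}[Woolf]
\label{simplicial}
For each simplicial pair $(K,L)$ the inclusion $\constr{K}\subset\constr{|K|}$ induces an isomorphism
$$
W^c_*(K,L)\to W^c_*(|K|,|L|).
$$
In particular contiguous maps induce the same homomorphism, and the $W^c_*(K,L)$ are a generalised homology theory on simplicial complexes and simplicial maps.
\end{theorem}

\begin{proof}
The comparison map commutes with simplicial pushforwards and with the long exact sequences. By the five lemma, if it is an isomorphism for two of $L$, $K$ and $(K,L)$ then it is one for the third. So we need only treat absolute groups.

Suppose first that $K$ consists of a simplex and its faces. Choose a vertex $v$ and let $h(x,t)=(1-t)x+tv$. For a closed face $\sigma$, the image $h(\sigma\times I)$ is the face $\tau$ spanned by $\sigma$ and $v$. The fibre of $\sigma\times I\to\tau$ over $y\neq v$ is homeomorphic to the non-empty convex set
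$$
\sigma\cap\{v+s(y-v):s\geq1\}.
$$
The fibre over $v$ is $\sigma\times\{1\}$, together with $\{v\}\times I$ if $v\in\sigma$. All of these are contractible, so $\rdf{h_*}p^*M_\sigma\cong M_\tau$ by (\ref{begle}). The $M_\sigma$ generate, so $\rdf{h_*}p^*$ preserves $\constr{K}$. By Proposition \ref{homotopy} the identity and the constant map to $v$ agree on $W^c_*(K)$. Hence $W^c_*(v)\to W^c_*(K)$ is an isomorphism. So is $W^c_*(v)\to W^c_*(|K|)$, by Theorem \ref{main}, and the result for a simplex follows.

Now use induction on the number of simplices, the empty complex being trivial. If $K$ is not a simplex, choose a maximal simplex $\sigma$ and let $K'$ be the subcomplex obtained by removing its interior. Each of $K'$, $\sigma$ and $\partial\sigma=K'\cap\sigma$ has fewer simplices than $K$. So the result holds for $(\sigma,\partial\sigma)$, hence for $(K,K')$ by Lemma \ref{excision}, and hence for $K$.

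The last statement follows because contiguous maps have homotopic realisations.
\end{proof}

\begin{remark}
In \cite[\S3.6]{woolf} the simplicial theorem comes first, by way of the linear homotopy between contiguous maps. That homotopy need not preserve constructibility: between two opposite edges of a tetrahedron it sweeps out a surface passing through the interior. In the order adopted here the only linear homotopy required is the contraction of a simplex to a vertex.
\end{remark}

\begin{remark}
\label{infinite}
For an infinite, locally finite complex $K$ the groups in \cite{woolf} are defined using complexes of sheaves with compact support. This category is the directed union of the $\constr{K_0}$ over the finite subcomplexes $K_0$. Any form, isometry or Lagrangian lies in one of these, so $W^c_*(K)=\mathrm{colim}\,W^c_*(K_0)$, and likewise for pairs by the five lemma. Exactness, excision and invariance under contiguity pass to the colimit, so the combinatorial theorem holds for these complexes as well.
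\end{remark}

\end{document}
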